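\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\def\O{\mathcal{O}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\rv{\mathrm{rv}}
\def\RV{\mathrm{RV}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Valued difference fields with arbitrary residue field]{Valued Difference Fields with Arbitrary Residue Field, and the Frobenius of Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
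The Ax--Kochen--Ershov theorems for contractive and multiplicative valued difference fields assume that linear difference equations are solvable in the residue field. This excludes local fields with their Frobenius. We determine what remains without the assumption. For a contractive endomorphism in residue characteristic zero, Hensel's lemma alone implies an existential Ax--Kochen--Ershov theorem. On the other hand, a single unsolvable separable linear equation makes such a field undecidable. For the fields $\F_p((t))$, with symbols for $t$ and for the Frobenius, it follows that the existential sentences true for all large $p$ form a decidable set, while the $\forall\exists$ sentences true for all large $p$ cannot even be enumerated.
\end{abstract}

\maketitle

\section{Introduction}
Let $(K,v)$ be a valued field, with valuation ring $\O$, maximal ideal $\m$, value group $\Gamma$ and residue field $\bar K$. We call $K$ a \textit{valued difference field} when it carries a field endomorphism $\sigma$ with $\sigma^{-1}(\O)=\O$. We do not ask that $\sigma$ be onto. It acts on $\Gamma$, on $\bar K$, and on the structure $\RV(K)$ of leading terms $K^\times/(1+\m)$. The field is \textit{contractive} if $\sigma\gamma>n\gamma$ for all $\gamma>0$ and $n\in\N$. It is \textit{multiplicative}, in the sense of Pal \cite{P}, if $\sigma$ is onto and acts on $\Gamma$ as multiplication by an element $\rho$ of a real closed field. The basic contractive examples are ultraproducts of valued fields of characteristic $p\to\infty$, each with its Frobenius $y\mapsto y^p$. They have residue characteristic zero, but $\sigma$ remembers the Artin--Schreier and inseparable equations that the classical Ax--Kochen theorem loses in the limit.

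An Ax--Kochen--Ershov theorem reduces the theory of $K$ to that of $\RV(K)$. Such theorems are known for isometries \cite{BMS}, \cite{AD}, for contractive automorphisms \cite{A}, for multiplicative ones \cite{P}, and for arbitrary automorphisms \cite{DO}, \cite{Ri}. The limit theory of the Frobenius is decidable for algebraically closed valued fields \cite{DHr} and for separably closed ones \cite{DHa}; see also \cite{Ra}. In all these results the residue field is \textit{linearly difference closed}: every non-zero operator $\sum a_i\sigma^i$ over it is surjective. Without this hypothesis maximal immediate extensions are not unique \cite{A}, \cite[Example 7.1]{P}. Durhan and Onay \cite[Section 4]{DO} raise the possibility that Ax--Kochen--Ershov theorems hold nonetheless. The hypothesis fails for the Frobenius of $\F_p((t))$, which acts trivially on the residue field.

We show that the answer is positive for existential sentences and negative in general. In place of the $\sigma$-henselianity of \cite{A}, \cite{P}, which forces linear difference closedness, we use only the following.

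\medskip\noindent
\textbf{Axiom H.} Let $P(y)$ be an $n$-tuple of polynomials over $\O$ in $y,\sigma y,\ldots,\sigma^my$, where $y=(y_1,\ldots,y_n)$. Let $a\in\O^n$. Suppose that $P(a)\in\m^n$, and that the matrix of partial derivatives with respect to the unshifted variables $y$ is invertible over $\O$ at $a$. Then $P$ has a zero in $a+\m^n$.

\medskip\noindent
For $n=1$ this is the transformal henselianity of \cite{H}, \cite{DHr}. For the Frobenius it is ordinary henselianity.

\begin{thmA}
In contractive valued difference fields of residue characteristic zero satisfying Axiom H, every existential formula with no free field variable is equivalent, uniformly and effectively, to an existential formula about $\RV$.
\end{thmA}

\begin{thmB}
Let $K$ be a non-trivially valued difference field of residue characteristic zero.
\begin{enumerate}
\item Suppose $K$ is multiplicative, with $\rho\ge r$ for some rational $r>1$, and satisfies Axiom H. Then $K$ is decidable if and only if it is $\sigma$-henselian and $\RV(K)$ is decidable.
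\item Suppose $K=k((t^\Gamma))$, with $\sigma$ induced by an automorphism of $k$ and a non-identity automorphism of $\Gamma$. Then $K$ is decidable if and only if $k$ is linearly difference closed and both $(k,\sigma)$ and $(\Gamma,\sigma)$ are decidable.
\end{enumerate}
\end{thmB}

\begin{thmC}
View $\F_p((t))$ as a valued field with a constant for $t$ and a symbol $\sigma$ for $y\mapsto y^p$.
\begin{enumerate}
\item The set of existential sentences that hold for all sufficiently large $p$ is decidable.
\item The set of $\forall\exists$ sentences that hold for all sufficiently large $p$ is not recursively enumerable.
\end{enumerate}
\end{thmC}

For a fixed $p$, the existential theory of $\F_p((t))$ without $t$ is decidable \cite{AF}. With $t$ this is known only under resolution of singularities \cite{DS}, or under a consequence of local uniformization concerning rational places over large fields \cite{ADF}. Corollary \ref{large} proves that consequence for systems of bounded degree in $y$ and $y^q$, once $p$ is large. We do not settle the decision problems for a fixed $p$.

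Theorem A comes from an embedding theorem whose proof does not adjoin roots of difference polynomials one at a time. We first embed the field while ignoring $\sigma$, and then deform the embedding until it commutes with $\sigma$. The negative results use the function $c\mapsto f/(1-cs)$, with which Kartas \cite{Ka} proved that $k((t))$ with its constant term map is undecidable for infinite $k$. We have no such map in general, and Lemma \ref{poly} shows that the cokernel of a linear difference operator can replace it.

\section{Preliminaries}
A \textit{$\sigma$-polynomial} $P(y)$ is a polynomial in $y,\sigma y,\ldots,\sigma^ny$. As in \cite{P}, its Taylor expansion is written
$$P(a+y)=\sum_J P_{(J)}(a)\,y^{j_0}(\sigma y)^{j_1}\cdots(\sigma^ny)^{j_n},\qquad J=(j_0,\ldots,j_n),$$
and $P_{(j)}$ is the coefficient of $\sigma^jy$. Put $|J|=\sum j_i$ and $|J|_\rho=\sum j_i\rho^i$. Multi-indices are ordered componentwise. An operator $\sum a_i\sigma^i$ is \textit{separable} if $a_0\ne0$.

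The structure $\RV(K)$ has two sorts: the field $\bar K$, and the group $K^\times/(1+\m)$ with a zero adjoined. It carries the inclusion of the first sort in the second, the relation $v(\xi)\le v(\eta)$, and $\sigma$. It is linked to $K$ by the quotient map $\rv$.

A finite sum $\sum a_i$ has \textit{no cancellation} if its value is $\min v(a_i)$. For an ideal $I\subseteq\m$, we write
$$y\equiv z \pmod I\quad\Longleftrightarrow\quad y\in z(1+I).$$
All congruences between field elements are of this multiplicative kind. For tuples and maps they are meant pointwise.

\begin{fact}[\cite{Kap}]\label{kap}
Let $E_0$ be henselian of residue characteristic zero, and let $a\notin E_0$ lie in an immediate extension. Then $a$ is transcendental over $E_0$, and for each $P\in E_0[X]$ there is $c\in E_0$ such that the expansion of $P(a)$ in powers of $a-c$ has no cancellation.
\end{fact}

Suppose $K$ is multiplicative. A pair $(P,a)$, with $P$ non-constant, is in \textit{$\sigma$-hensel configuration} if there is $\gamma_0\in\Gamma$ such that, with $\beta_J=v(P_{(J)}(a))$,
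$$v(P(a))=\min_j(\beta_j+\rho^j\gamma_0),\qquad \beta_J+|J|_\rho\gamma_0<\beta_{J'}+|J'|_\rho\gamma_0$$
whenever $0\ne J<J'$ and $P_{(J)}\ne0$. The field is \textit{$\sigma$-henselian} if in this situation $P$ always has a zero $b$ with $v(b-a)=\gamma_0$. For an arbitrary automorphism one replaces $\rho$ by $\sigma$.

\begin{fact}[{\cite[Theorem 7.3]{DO}; \cite[Theorem 10.1]{P} in the multiplicative case}]\label{ake}
Let $\sigma$ be onto and the residue characteristic be zero. If $K$ is $\sigma$-henselian, its theory is axiomatized by these properties together with the theory of $\RV(K)$.
\end{fact}

By \cite[Section 4]{DO}, a Hahn difference field whose residue field is linearly difference closed of characteristic zero is $\sigma$-henselian.

\section{Around Hensel's Lemma}
Axiom H implies henselianity. It holds in every henselian field of characteristic $p$ with $\sigma y=y^q$, where $q>1$ is a power of $p$, by the multivariable Hensel lemma. It also holds if $K$ is spherically complete and $\sigma\gamma>\gamma$ for all $\gamma>0$. Indeed, if $M$ is the matrix in the axiom, then $y\mapsto y-M^{-1}P(y)$ is a strict contraction of $a+\m^n$, and so has a fixed point. Finally, Axiom H passes to directed unions.

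Call a convex subgroup $\Delta\subseteq\Gamma$ \textit{stable} if $\sigma\Delta\subseteq\Delta$. Let $\O_\Delta$ be the corresponding coarsening of $\O$, with maximal ideal $\m_\Delta=\{y:v(y)>\Delta\}$.

\begin{lem}\label{coarse}
If $K$ is contractive and satisfies Axiom H, and $\Delta$ is stable, then Axiom H holds for $\O_\Delta$.
\end{lem}
\begin{proof}
Given a system $P$ over $\O_\Delta$, we may assume that $a=0$ and that the matrix is the identity. Choose $e$ with $0\le v(e)\in\Delta$ such that all coefficients have value at least $-v(e)$. Substituting $ey$ for $y$ multiplies each monomial other than $1,y_1,\ldots,y_n$ by a factor of value at least $2v(e)$. Hence $e^{-1}P(ey)$ is a system over $\O$ with identity matrix and constant terms in $\m_\Delta$. It has a zero $y\in\m^n$. If $y\ne0$, choose $i$ with $v(y_i)$ least. In the $i$-th equation only the constant term can cancel $y_i$. So $y$ and $ey$ lie in $\m_\Delta^n$.
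\end{proof}

The next result says that only linear equations separate Axiom H from $\sigma$-henselianity. For contractive fields compare \cite[Section 7]{DHr}.

\begin{prop}\label{hens}
Let $K$ be multiplicative of residue characteristic zero, with $\rho\ge r$ for a rational $r>1$. Suppose that $K$ satisfies Axiom H and that every non-zero linear difference operator over $K$ is surjective on $K$. Then $K$ is $\sigma$-henselian.
\end{prop}
\begin{proof}
We compute in the ordered $\Q(\rho)$-vector space spanned by $\Gamma$. Let $(P,a)$ be in $\sigma$-hensel configuration, with $\gamma_0$ and $\beta_J$ as above. Put
$$\tau(\gamma)=\min_j(\beta_j+\rho^j\gamma),\qquad B=\{b:v(b-a)\ge\gamma_0\}.$$
The map $\tau$ is an increasing bijection of $\Gamma$. For $b\in B$, Taylor expansion gives $v(P_{(J)}(b))=\beta_J$ for $J\ne0$, and $v(P(b))\ge\tau(\gamma_0)$. Any zero $b\in B$ has $v(b-a)=\gamma_0$.

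Suppose that there is no zero in $B$. Define $\gamma(b)\ge\gamma_0$ by $\tau(\gamma(b))=v(P(b))$. Then $(P,b)$ is in $\sigma$-hensel configuration with $\gamma(b)$ in place of $\gamma_0$. Let $i(b)$ be the largest index attaining the minimum $\tau(\gamma(b))$. It does not increase when $\gamma(b)$ increases. Replace $a$ by a point where it is least, shrinking $B$ accordingly. Then $i(b)$ has a constant value $i$ on $B$.

Let $b\in B$ and $\gamma=\gamma(b)$. We can improve $b$ in two ways.

\step{Step I: Solving a linear equation.}
Choose $y$ with $\sum_{j\le i}P_{(j)}(b)\sigma^jy=-P(b)$. If $v(y)<\gamma$, the term $j=i$ would dominate strictly and have value less than $v(P(b))$. So $v(y)\ge\gamma$. The terms left in the expansion of $P(b+y)$ are the linear ones with $j>i$ and those with $|J|\ge2$. Comparing their values at $\gamma$ and at $\gamma_0$ gives
\begin{equation}\label{gain}
v(P(b+y))>\tau(\gamma)+\kappa(\gamma-\gamma_0),\qquad\kappa=\min(1,r-1).
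\end{equation}
In particular $\gamma(b+y)>\gamma$. As $i(b+y)=i$, it follows that $i$ is the only index attaining $\tau(\gamma)$.

\step{Step II: Applying Axiom H.}
In the expansion of $P(b+y)$, delete the terms involving some $\sigma^jy$ with $j<i$. Substitute $\sigma^iy=eu$, where $v(e)=\rho^i\gamma$, and divide by $P(b)$. We obtain a $\sigma$-polynomial in $u$ over $\O$ whose reduction is $1+cu$ with $c\ne0$. It has a zero $u\in\O$. For $b'=b+\sigma^{-i}(eu)$ only the deleted terms remain, so
$$v(P(b'))\ge\min_{j<i}(\beta_j+\rho^j\gamma).$$
Since $P(b')\ne0$, some $\beta_j$ with $j<i$ is finite. Put
$$\gamma_1=\min_{j<i}\frac{\beta_j-\beta_i}{\rho^i-\rho^j}.$$
By Step I, $\gamma(\cdot)<\gamma_1$ throughout $B$. The bound on $v(P(b'))$ gives
$$\beta_i+\rho^i\gamma(b')\ge\beta_i+\rho^i\gamma_1-\rho^{i-1}(\gamma_1-\gamma),$$
that is, $\gamma_1-\gamma(b')\le\rho^{-1}(\gamma_1-\gamma)$.

\medskip
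Starting from $a$ and repeating Step II finitely often, we reach $b$ with $\rho^i(\gamma_1-\gamma(b))\le\kappa(\gamma(b)-\gamma_0)$. Now (\ref{gain}) gives $\gamma(b+y)>\gamma_1$, a contradiction.
\end{proof}

\section{Extending Embeddings Modulo an Ideal}
In this section there is no $\sigma$. Let $K$ be an $\aleph_1$-saturated henselian valued field of residue characteristic zero, and $I\subseteq\m_K$ an ideal. Congruences are modulo $I$.

\begin{defn}
An \textit{$I$-embedding} of a valued field $E$ is a map $\theta:E\to K$ such that $\theta(ab)\equiv\theta(a)\theta(b)$, such that $v(a)\le v(b)\iff v(\theta a)\le v(\theta b)$, and which induces a ring homomorphism $\O_E\to\O_K/I$.
\end{defn}

If $d\ne0$ and all $v(a_i)\ge v(d)$, then dividing by $d$ shows that
\begin{equation}\label{sum}
\theta\Big(\sum a_i\Big)-\sum\theta(a_i)\in\theta(d)I.
\end{equation}
In particular, if $\sum a_i$ has no cancellation and $b_i\equiv\theta(a_i)$, then $\sum b_i\equiv\theta(\sum a_i)$.

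For $I=\m_K$ the next lemma is the embedding lemma underlying \cite{B} and \cite{Ku1}. The proof follows the same stages.

\begin{lem}\label{ext}
Let $E$ be countable and henselian, and $\theta$ an $I$-embedding of $E$. Every field embedding $\phi$ of a subfield $E_0$ into $K$ with $\phi\equiv\theta$ extends to a field embedding of $E$ congruent to $\theta$.
\end{lem}
\begin{proof}
We may assume that $\phi$ has no proper extension congruent to $\theta$, and we show that $E_0=E$.

First, $E_0$ is henselian. Indeed, $\phi$ preserves the valuation, so it extends to the henselization $E_0^h\subseteq E$. The local homomorphisms $\O_{E_0^h}\to\O_K/I$ induced by $\phi$ and $\theta$ agree on $\O_{E_0}$. They are equal, by the universal property of the henselization of a local ring. Each element of $E_0^h$ is a unit times an element of $E_0$, so $\phi\equiv\theta$ on $E_0^h$.

Suppose $\alpha\in\bar E\setminus\bar E_0$. If $\alpha$ is transcendental, let $a$ be a lift and $b=\theta(a)$. Otherwise lift its minimal polynomial to a monic $P$ over $\O_{E_0}$, and let $a\in E$ be the root with residue $\alpha$. Then $P^\phi(\theta a)\in I$ and the derivative is a unit, so $P^\phi$ has a root $b\equiv\theta(a)$. In both cases every element of $E_0[a]$ is a sum $\sum c_ia^i$ with no cancellation. Thus $a\mapsto b$ extends $\phi$ to an embedding congruent to $\theta$. This contradiction shows that $\bar E_0=\bar E$.

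Suppose $\gamma\in\Gamma_E\setminus\Gamma_{E_0}$. If $\gamma$ has infinite order modulo $\Gamma_{E_0}$, take $a$ of value $\gamma$ and $b=\theta(a)$. If it has order $n$, then henselianity and $\bar E_0=\bar E$ give $a$ of value $\gamma$ with $a^n\in E_0$. Since $1+I$ is divisible, there is $b\equiv\theta(a)$ with $b^n=\phi(a^n)$. We reach a contradiction as before. So $E/E_0$ is immediate.

Finally, suppose $a\in E\setminus E_0$. For $c\in E_0$ put
$$B_c=\phi(c)+\theta(a-c)(1+I).$$
If $v(a-c')\ge v(a-c)$, then (\ref{sum}), applied to $a-c=(a-c')+(c'-c)$, gives $B_{c'}\subseteq B_c$. So these sets form a countable chain of cosets of $\O_K$-submodules. Between any two distinct members lies a closed ball, and hence by saturation the chain has a common point $b$. Then $b-\phi(c)\equiv\theta(a-c)$ for all $c$. By Fact \ref{kap}, $P^\phi(b)\equiv\theta(P(a))$ for all $P\in E_0[X]$. Once more $a\mapsto b$ extends $\phi$, a contradiction.
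\end{proof}

\begin{cor}\label{extcor}
Let $E$ be a countable valued field, and $\phi$ a field embedding of a subfield $E_0$ into $K$.
\begin{enumerate}
\item If $h:\RV(E)\to\RV(K)$ is an embedding and $\rv\circ\phi=h\circ\rv$ on $E_0$, then $\phi$ extends to an embedding of $E$ with the same property.
\item If $\Phi:E\to K$ is an embedding of valued fields and $\phi\equiv\Phi$ on $E_0$, then $\phi$ extends to an embedding of $E$ congruent to $\Phi$.
\end{enumerate}
\end{cor}
\begin{proof}
Replace $E$ by its henselization. For (1) take $I=\m_K$, and let $\theta(a)$ be any representative of $h(\rv(a))$. For (2) take $\theta=\Phi$.
\end{proof}

\section{Embedding Theorem}

\begin{thm}[Embedding Theorem]\label{emb}
Let $K$ be an $\aleph_1$-saturated contractive valued difference field of residue characteristic zero satisfying Axiom H. Let $F$ be a countable valued difference field, and $k$ a common difference subfield of $F$ and $K$ on which both valuations are trivial. Assume that $\sigma(k)=k$, or that $k$ maps onto $\bar F$. Then every embedding $h:\RV(F)\to\RV(K)$ over $\rv(k)$ is induced by an embedding of valued difference fields $F\to K$ over $k$.
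\end{thm}
\begin{proof}
A \textit{lift} on a field between $k$ and $F$ is a field embedding $\Phi$ into $K$, over $k$, with $\rv\circ\Phi=h\circ\rv$. Lifts exist by Corollary \ref{extcor}(1). Fix a finite tuple $a$ from $F$, and put
$$E=k(a),\qquad E'=k(\sigma a),\qquad E_1=k(a,\sigma a).$$
By saturation, it is enough to find for each $a$ a lift $\Phi$ on $E_1$ with $\Phi(\sigma a)=\sigma\Phi(a)$.

If $c_1,\ldots,c_n\in k$ are linearly independent over $\sigma(k)$, then
\begin{equation}\label{orth}
\textstyle\sum_i c_i\sigma(e_i)\ \mbox{ has no cancellation, for all } e_i\in F.
\end{equation}
Indeed, either $n\le1$, or $\sigma(k)$ is the residue field of $\sigma(F)$. In particular $k$ and $\sigma(E)$ are linearly disjoint over $\sigma(k)$. So for a lift $\Phi$ on $E_1$ the rule
$$\Phi^\sigma\Big(\sum c_i\sigma(e_i)\Big)=\sum c_i\,\sigma\Phi(e_i)\qquad(e_i\in E)$$
defines a ring homomorphism. As $h$ commutes with $\sigma$, (\ref{orth}) shows that $\Phi^\sigma$ extends to a lift on $E'$. It also shows that two lifts on $E'$ which are congruent modulo $I$ on $\sigma(E)$ are congruent modulo $I$ everywhere.

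Say that a lift $\Phi$ on $E_1$ is \textit{equivariant modulo $I$} if $\Phi^\sigma\equiv\Phi\pmod I$ on $E'$. Every lift is equivariant modulo $\m_K$. We need one that is equivariant modulo $0$.

Let $G\subseteq\Gamma_K$ be the image of $\Gamma_{E_1}$ under $h$. It has finite rational rank, because $E_1$ is finitely generated over a trivially valued field.

\step{Step I: Contraction.}
\textit{If some lift is equivariant modulo $\epsilon\O_K$, where $\epsilon\in\m_K$, then some lift is equivariant modulo $\bigcap_n\sigma^n(\epsilon)\O_K$.}

Let $\Phi$ be equivariant modulo $\epsilon\O_K$. By Corollary \ref{extcor}(2), $\Phi^\sigma$ extends to a lift $\Psi$ on $E_1$ with $\Psi\equiv\Phi\pmod{\epsilon\O_K}$. Applying $\sigma$ gives
$$\Psi^\sigma\equiv\Phi^\sigma=\Psi|_{E'}\pmod{\sigma(\epsilon)\O_K}.$$
By induction, for each $n$ there is a lift equivariant modulo $\sigma^n(\epsilon)\O_K$. Since $E_1$ is countable, saturation gives one lift that works for all $n$.

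\step{Step II: Crossing a gap in the value group.}
\textit{Let $\Delta\subseteq\Delta'$ be stable convex subgroups of $\Gamma_K$ with $G\cap\Delta=G\cap\Delta'$. If some lift is equivariant modulo $\m_\Delta$, then some lift is equivariant modulo $\m_{\Delta'}$.}

Write $\p=\m_\Delta$ and $\q=\m_{\Delta'}$. Both are ideals of $\O_\Delta$ closed under $\sigma$. Let $w$ be the valuation on $F$ with values in $\Gamma_K/\Delta$ induced by $h$. Then $\sigma$ preserves strict and weak inequalities between $w$-values. By the hypothesis on $G$, any lift sends the elements of $E_1$ of positive $w$-value into $\q$.

Call a tuple $z$ of non-zero elements \textit{independent} if every Laurent polynomial in $z$ over $k$ is a sum with no cancellation for $w$. Such a tuple is algebraically independent over $k$. A \textit{relation for $f$ over $z$} is a Laurent polynomial $P(X,Z)$ over $k$, all of whose terms have $w$-value $0$ at $(f,z)$, such that
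$$w(P(f,z))>0,\qquad w\Big(f\frac{\partial P}{\partial X}(f,z)\Big)=0.$$

If $z$ is independent, $f\ne0$, and $(f,z)$ is not independent, then there is a relation for $f$ over $z$. To see this, take a sum with cancellation, keep its terms of least value, and divide by one of its monomials. This gives a non-zero $P$ with all the required properties except possibly the last. Choose such a $P$ with fewest terms, and arrange by division that it has a constant term. It involves $X$, because $z$ is independent. So $X\,\partial P/\partial X$ is non-zero, as the characteristic is zero, and has fewer terms. Minimality gives the last property.

Let $P$ be a relation for $f$ over $z$, with $f$ and $z$ in $E_1$, and let $\Psi$ be a lift on $E_1$. We claim that
\begin{equation}\label{root}
\left.\begin{array}{c} b\equiv\Psi(f)\ (\mathrm{mod}\ \p),\quad c\equiv\Psi(z)\ (\mathrm{mod}\ \q),\\ P(b,c)\in\q\end{array}\right\}\ \Longrightarrow\ b\equiv\Psi(f)\ (\mathrm{mod}\ \q).
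\end{equation}
Indeed, $Q(U)=P(U\Psi(f),\Psi(z))$ has coefficients in $\O_\Delta$, and $Q'(1)$ is a unit of $\O_\Delta$. For $u=b/\Psi(f)\in1+\p$, both $Q(u)$ and $Q(1)$ lie in $\q$. Their difference is $u-1$ times a unit, so $u\in1+\q$.

Now let $\Phi$ be equivariant modulo $\p$. Choose a maximal independent tuple $y=(y_1,\ldots,y_d)$ in $E$. Expanding coefficients in a basis of $k$ over $\sigma(k)$ and using (\ref{orth}), we see that $\sigma y$ is independent. Extend it to a maximal independent tuple $z=(\sigma y,x)$ in $E_1$, and let $P_i$ be a relation for $y_i$ over $z$. With products of tuples taken componentwise, consider the equations
\begin{equation}\label{system}
P_i\big(u_i\Phi(y_i),\ \sigma(u\,\Phi(y)),\ \Phi(x)\big)=0\qquad(1\le i\le d)
\end{equation}
in $u=(u_1,\ldots,u_d)$. We have $\sigma\Phi(y)\equiv\Phi(\sigma y)\pmod\p$. So the left sides are Laurent polynomials in $u,\sigma u$ over $\O_\Delta$, with values in $\p$ at $u=(1,\ldots,1)$. There the matrix of derivatives with respect to $u$ is diagonal, with unit entries. After clearing denominators, Lemma \ref{coarse} gives a solution $u\in(1+\p)^d$.

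Put $z'=(\sigma(u\,\Phi(y)),\Phi(x))$, so that $z'\equiv\Phi(z)\pmod\p$. If $z^J$ occurs in a non-zero $g\in k[z]$, then $\Phi(z^J/g)\in\O_\Delta$ by independence. Hence $z\mapsto z'$ defines an embedding of $k(z)$ congruent to $\Phi$ modulo $\p$. By Corollary \ref{extcor}(2), it extends to a lift $\Psi\equiv\Phi\pmod\p$ on $E_1$. By (\ref{root}) and (\ref{system}), $\Psi(y)\equiv u\,\Phi(y)\pmod\q$. Therefore
$$\sigma\Psi(y)\equiv\sigma(u\,\Phi(y))=\Psi(\sigma y)\pmod\q.$$

Let $f\in E^\times$, and let $P$ be a relation for $f$ over $y$. Applying $\sigma$ to its coefficients gives a relation $P^\sigma$ for $\sigma f$ over $\sigma y$. We have
$$P^\sigma(\sigma\Psi(f),\sigma\Psi(y))=\sigma\Psi(P(f,y))\in\q$$
and
$$\sigma\Psi(f)\equiv\sigma\Phi(f)\equiv\Phi(\sigma f)\equiv\Psi(\sigma f)\pmod\p.$$
By (\ref{root}), $\sigma\Psi(f)\equiv\Psi(\sigma f)\pmod\q$. So $\Psi$ is equivariant modulo $\q$.

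\step{Step III: Termination.}
Choose a stable convex subgroup $\Delta$ and a lift $\Phi$ equivariant modulo $\m_\Delta$, with $G\cap\Delta$ as large as possible. This can be done because $G$ has only finitely many convex subgroups. By Step II, we may assume that $\Delta$ is the largest stable convex subgroup having this intersection with $G$. Let
$$D=\Big\{v\Big(\frac{\Phi^\sigma(f)}{\Phi(f)}-1\Big): f\in E',\ \Phi^\sigma(f)\ne\Phi(f)\Big\}.$$
It remains to show that $D$ is empty.

Suppose not. The set $D$ is countable and lies above $\Delta$. It is contained in the value group of $k(\Phi(\sigma a),\sigma\Phi(a))$, which has finite rational rank. So we can choose $\delta\in D$ in the smallest archimedean class that $D$ meets. Since $K$ is contractive, $\sigma\gamma>\delta$ for every $\gamma\in D$. By saturation there is $\epsilon\in K^\times$ with $v(\epsilon)\le D$ and $v(\sigma\epsilon)>\delta$. Then $v(\epsilon)>\Delta$, and $\Phi$ is equivariant modulo $\epsilon\O_K$.

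By Step I, some lift is equivariant modulo $\m_{\Delta'}$, where $\Delta'$ is the stable convex subgroup generated by $v(\epsilon)$. As $\Delta'$ properly contains $\Delta$, it has a larger intersection with $G$. This contradicts the choice of $\Delta$.
\end{proof}

\section{Existential Formulas Relative to RV}
Let $T$ be the theory of contractive valued difference fields of residue characteristic zero satisfying Axiom H. The following contains Theorem A.

\begin{thm}\label{exist}
Let $\varphi(\xi)$ be an existential formula whose free variables range over $\RV$. One can compute an existential formula $\psi(\xi)$ in the language of $\RV$, and an integer $p_0$, such that $\varphi$ and $\psi$ are equivalent
\begin{enumerate}
\item in every model of $T$;
\item in every henselian valued field of characteristic $p\ge p_0$ with $\sigma y=y^q$, for every power $q>1$ of $p$.
\end{enumerate}
\end{thm}
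\begin{proof}
Let $F,K\models T$. Suppose that $F\models\varphi(\xi)$, and that every existential formula true of $\xi$ in $\RV(F)$ is true of $\xi'$ in $\RV(K)$. We may assume that $F$ is countable and $K$ is $\aleph_1$-saturated. Then some embedding $\RV(F)\to\RV(K)$ sends $\xi$ to $\xi'$. Theorem \ref{emb}, with $k=\Q$, gives $K\models\varphi(\xi')$. By compactness, $\psi$ exists as in (1).

We find $\psi$ by searching through proofs from $T$. The proof found uses finitely many of the axioms on contractivity and residue characteristic, and these hold as soon as $p$ exceeds a bound that can be read from them. Axiom H holds in all the fields in (2).
\end{proof}

The fields in (2) may be imperfect and may have defect.

A field $k$ is \textit{large} if it is existentially closed in $k((t))$. It is an open question whether a large field is existentially closed in every extension with a $k$-rational place. This is true for perfect $k$, and would follow in general from local uniformization; see \cite{Ku2}, \cite{ADF}.

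\begin{cor}\label{large}
For every $d$ there is $p_0$ with the following property. Let $k$ be a field of characteristic $p\ge p_0$, and $q>1$ a power of $p$. Let $\Sigma$ be a system of at most $d$ equations and inequations over $k$, of degree at most $d$ as polynomials in $y_1,\ldots,y_d,y_1^q,\ldots,y_d^q$. If $\Sigma$ has a solution in an extension of $k$ with a $k$-rational place, then it has a solution in $k((t))$, and hence in $k$ if $k$ is large.
\end{cor}
\begin{proof}
Suppose there are counter-examples $k_i,q_i,\Sigma_i$, with characteristics tending to infinity and with solutions in valued fields $F_i\supseteq k_i$ of residue field $k_i$.

Finitely many non-zero elements of $\RV(F_i)$ lie in a subgroup $k_i^\times\times H$, where $H$ maps isomorphically to a finitely generated subgroup of the value group. Given finitely many elements of $H$, some homomorphism $H\to\Z$ preserves their signs. By compactness, $\RV(F_i)$ embeds over $k_i$ in $\RV(K_i)$ for an elementary extension $K_i$ of $k_i((t))$. This embedding commutes with $q_i$-th powers.

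Take non-principal ultraproducts $k$, $F$, $K$. Then $K$ is an $\aleph_1$-saturated model of $T$. Apply Theorem \ref{emb} to a countable elementary substructure of the pair $(F,k)$ that contains the coefficients and the solution. We find that for some $i$ the system $\Sigma_i$ has a solution in $K_i$, hence in $k_i((t))$, a contradiction.
\end{proof}

\begin{example}
Theorem A fails if contractivity is replaced by $\rho=2$. As in \cite[Example 7.1]{P}, consider $\bigcup_n\Q((t^{1/2^n}))$ inside $\Q((t^{\Z[1/2]}))$, with $\sigma t=t^2$. Both fields satisfy Axiom H, and they have the same $\RV$. The non-zero solutions of $\sigma u=u^2$ are the monomials $t^\gamma$. The system
$$v(u)<0,\qquad\sigma u=u^2,\qquad\sigma y-y=u$$
is solved in the larger field by $u=t^{-1}$ and $y=\sum_{n\ge1}t^{-1/2^n}$. It has no solution in the smaller one, where the coefficients of the negative powers of $t$ in $\sigma y-y$ add up to zero.
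\end{example}

\section{Undecidability and Counter-examples}
Say that an expansion of a field \textit{codes finite sets} if there are an infinite subfield $C_0$ and a single formula whose instances define all the finite subsets of $C_0$.

\begin{lem}\label{code}
A structure that codes finite sets is undecidable, and has the tree property of the second kind.
\end{lem}
\begin{proof}
For finite $S\subseteq C_0$ and all but finitely many $\lambda\in C_0$, the map $(x_i)\mapsto\sum\lambda^ix_i$ is injective on $S^n$. So every relation on $S$ is defined by an instance of a formula depending only on its arity. For a relational sentence $\chi$, let $\chi^*$ say that some parameters define, in this way, a model of $\chi$. Then $\chi^*$ is true if $\chi$ has a finite model, and false if $\chi$ has no model. These two sets of sentences are recursively inseparable, by Trakhtenbrot's theorem \cite{BGG}.

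For the second claim, identify the functions $g:\{1,\ldots,n\}\to\{1,\ldots,n\}$ with distinct elements of $C_0$. The sets $\{g:g(i)=j\}$ form an array with pairwise disjoint entries in each row $i$, and with every choice of one entry from each row consistent.
\end{proof}

Call $K$ \textit{weakly contractive} if its valuation is non-trivial and there is a rational $r>1$ with $\sigma\gamma\ge r\gamma$ for all $\gamma\ge0$. Its fixed field $C$ is then contained in $\O$. The next two results hold in every characteristic.

\begin{lem}\label{poly}
Let $K$ be weakly contractive and satisfy Axiom H. Let $L=\sum_{i\le m}a_i\sigma^i$ be a separable operator over $K$, and $b\in K\setminus L(K)$. Put $L_N=\sum\sigma^N(a_i)\sigma^i$. Then $\sigma^N(b)\notin L_N(K)$ for all $N\in\N$. Moreover, for every $P\in C[X]$ there are $N\in\N$, $f\in K$ and $s\in\m$ such that
$$\frac{f}{1-cs}\in P(c)\,\sigma^N(b)+L_N(K)\qquad\mbox{for all }c\in C.$$
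\end{lem}
\begin{proof}
Let $K'=\bigcup_n\sigma^{-n}(K)$ be the inversive closure, with valuation ring $\O'$ and maximal ideal $\m'$. It is weakly contractive and satisfies Axiom H. If $y\in\sigma^{-n}(K)$ with $n\ge1$, and $L_Ny\in K$, then $y\in\sigma^{-n+1}(K)$, because $a_0\ne0$. Hence
$$L_N(K)=K\cap L_N(K')=K\cap\sigma^N(L(K')).$$
This proves the first claim. For the second, put $A=L(K')$, a $C$-vector space. It is enough to find $f\in K'$ and $s\in\m'$ with $f/(1-cs)\in P(c)b+A$, and then to apply a high power of $\sigma$.

Replacing $L(y)$ by $L(ey)/(a_0e)$ only rescales $A$, and we rescale $b$ with it. Taking $v(e)$ large, we may therefore assume that $a_0=1$ and all $a_i\in\O$. Axiom H then gives $\m'\subseteq A$. We may also assume $a_m\ne0$; note that $m\ge1$.

Fix a rational $r'$ with $1<r'<r$. Choose a non-zero $s\in\m'$ with $v(s)$ so large that $sb\in\m'$, and that $(\gamma+v(a_m))/r\le\gamma/r'$ whenever $\gamma\ge v(s)$. If $v(g)=-\gamma\le-v(s)$, then $y=\sigma^{-m}(g/a_m)$ satisfies
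$$v(g-Ly)\ge v(\sigma^{m-1}y)\ge-\gamma/r'.$$
Repeating this finitely often shows that
\begin{equation}\label{dense}
\O'[s^{-1}]\subseteq A+s^{-1}\m'.
\end{equation}

Write $P=\sum_{j\le d}c_jX^j$. Using (\ref{dense}), choose $e_d,e_{d-1},\ldots,e_0\in s^{-1}\m'$ in this order, so that
$$e_j+\sum_{i>j}e_is^{j-i}\in c_jb+A.$$
Put $f=\sum_ie_is^{-i}$. For $i<j$ we have $e_is^{j-i}\in\m'\subseteq A$. So $fs^j\in c_jb+A$ for $j\le d$, and $fs^{d+1}\in\m'$. It follows that
$$\frac f{1-cs}=\sum_{j\le d}c^jfs^j+\frac{c^{d+1}fs^{d+1}}{1-cs}\in P(c)b+A.$$
\end{proof}

\begin{thm}\label{wild}
Let $K$ be weakly contractive, satisfy Axiom H, and have infinite fixed field. If some separable linear difference operator over $K$ is not surjective, then the difference field $K$ codes finite sets.
\end{thm}
\begin{proof}
With the notation of Lemma \ref{poly}, the formula
$$\sigma c=c\ \wedge\ \exists y\ (1-cs)L_N(y)=f$$
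defines the set of roots of $P$ in $C$. Its parameters are $f$, $s$ and the $m+1$ coefficients of $L_N$.
\end{proof}

\begin{proof}[Proof of Theorem B]
In both parts the ``if'' direction follows from Fact \ref{ake}; in (2) we use that $\RV(K)$ is interpretable in the disjoint union of $k$ and $\Gamma$. Conversely, $\RV(K)$, the residue field and the value group are interpretable in $K$. By Lemma \ref{code}, it suffices to show that $K$ codes finite sets when the remaining condition fails.

(1) If $K$ is not $\sigma$-henselian, then by Proposition \ref{hens} some non-zero linear operator is not surjective. As $\sigma$ is onto, we may take it to be separable. Apply Theorem \ref{wild}.

(2) If $k$ is not linearly difference closed, there is $L=\sum_{i\le m}a_i\sigma^i$ over $k$ with $a_0a_m\ne0$ and $1\notin L(k)$. Comparing coefficients of $t^0$ shows that $1\notin L(K)$. So $C\cap L(K)=0$, where $C$ is the fixed field of $K$.

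Let $\Gamma^\sigma$ be the group of fixed points of $\sigma$, and $W$ the group of series whose support misses $\Gamma^\sigma$. We claim that $L(W)=W$. Clearly $L(W)\subseteq W$. If $y\in W$ has value $\gamma$, the sequence $\sigma^i\gamma$ is strictly monotone. So $v(Ly)=\min(\gamma,\sigma^m\gamma)$, which is a strictly increasing function of $\gamma$. Each term $ct^\gamma\in W$ is the leading term of $Ly$ for a single term $y\in W$: take $y=a_0^{-1}ct^\gamma$ if $\sigma\gamma>\gamma$, and $y=\sigma^{-m}(a_m^{-1}ct^\gamma)$ otherwise. Given $g\in W$, cancel its leading terms in this way by transfinite recursion. The exponents used are strictly increasing, so the terms add up to a solution of $Ly=g$. This proves the claim.

Choose $\gamma>0$ with $\sigma\gamma\ne\gamma$, and put $s=t^\gamma$. No non-zero multiple of $\gamma$ lies in $\Gamma^\sigma$. Elements of $C$ have support in $\Gamma^\sigma$, since a well-ordered set has no non-trivial automorphism. So for $P\in\Q[X]$ and $c\in C\cap\O$, expanding the geometric series gives
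$$\frac{P(s^{-1})}{1-cs}\in P(c)+W.$$
This element lies in $L(K)$ exactly when $P(c)=0$. Thus one formula defines all finite subsets of $\Q$.
\end{proof}

\begin{example}
The Witt vectors of $\bar\F_p$ with their Frobenius are decidable \cite{BMS}. Their analogue in equal characteristic is $\bar\F_p((t))$ with $\sigma(\sum a_nt^n)=\sum a_n^pt^n$, and this is undecidable for every $p$. Indeed, the definable endomorphism $\tau(y)=\sigma^{-1}(y^p)$ fixes $\bar\F_p$ and sends $t$ to $t^p$. It is weakly contractive and satisfies Axiom H, and $y-\tau y=1$ has no solution. So Theorem \ref{wild} applies to $\tau$.
\end{example}

\section{Local Fields with Frobenius}
Let $K_p$ be the valued field $\F_p((t))$ with the constant $t$ and with $\sigma y=y^p$. The next two theorems prove Theorem C.

\begin{thm}
Given an existential sentence $\varphi$, one can compute a finite Galois extension $M/\Q$ and a union $X$ of conjugacy classes of its Galois group such that, for all but finitely many $p$, we have $K_p\models\varphi$ if and only if the Frobenius class of $p$ lies in $X$. In particular, one can decide whether $\varphi$ holds for all sufficiently large $p$.
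\end{thm}
\begin{proof}
Any two uniformizers of $\F_p((t))$ are conjugate under an automorphism of the valued field. So $\varphi=\varphi(t)$ holds if and only if $\exists t'\,(\rv(t')=\xi\wedge\varphi(t'))$ holds at $\xi=\rv(t)$. By Theorem \ref{exist}, for large $p$ this is equivalent to an existential statement about $\rv(t)$ in $\RV(K_p)$.

The group of leading terms is $\F_p^\times\times\Z$, with $\sigma(c,n)=(c,pn)$ and $\rv(t)=(1,1)$. So we obtain a finite disjunction of conjunctions of statements of two kinds. The first kind are sentences about the field $\F_p$. By Ax's theorem, each is equivalent for almost all $p$ to a computable condition on the Frobenius class of $p$ in a number field \cite{Ax}, \cite[Chapter 20]{FJ}.

The second kind say that a system $A(p)n=b(p)$, whose entries are integer polynomials in $p$, has a solution $n$ in natural numbers. We treat these by the base $p$ method of \cite{CLS}. By \cite{Pap}, a solvable system of $m$ equations in $l$ unknowns, with entries of absolute value at most $a$, has a solution bounded by $l(ma)^{2m+1}$. So we may require $n_i<p^D$, for a computable $D$.

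Write the $n_i$ in base $p$. Each equation becomes $\sum_{j\le e}\lambda_jp^j=0$, where the $\lambda_j$ are affine forms in the digits with constant integer coefficients. We have $|\lambda_j|\le Bp$ for a computable $B$. The equation holds if and only if there are integers $c_j$ with
$$\lambda_j+c_{j-1}=pc_j,\qquad c_{-1}=c_e=0,$$
and then $|c_j|\le2B$. Running through the finitely many possible $c_j$, we obtain a formula of Presburger arithmetic in the variable $p$. For large $p$ it is equivalent to a computable congruence condition, that is, to a condition on the Frobenius class in a cyclotomic field.

Let $M$ be the compositum of the fields obtained. By Chebotarev's theorem, $\varphi$ holds for all large $p$ exactly when $X$ is the whole Galois group.
\end{proof}

\begin{thm}
From a first-order sentence $\chi$ in any finite language, one can compute an $\exists\forall$ sentence $\chi^*$ that holds in $K_p$ for all large $p$ if $\chi$ has a finite model, and for no $p$ otherwise. Hence neither the set of $\forall\exists$ sentences true in all $K_p$, nor the set of those true for all large $p$, is recursively enumerable.
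\end{thm}
\begin{proof}
Put $L=1-\sigma$. Then $L(K_p)+\O=L(K_p)\oplus\F_p$. Define $\pi:K_p\to\F_p$ to be the projection to $\F_p$ on this subgroup, and $0$ outside it.

A leading term of negative value divisible by $p$ can be cancelled by an element of $L(K_p)$. So $g$ lies outside the subgroup if and only if $v(g-Ly)$ is negative and prime to $p$ for some $y$, that is,
$$\exists y\,\exists z\ \big(v(\sigma z)<v(g-Ly)<v(\sigma(tz))\le0\big).$$
As $\F_p$ is the fixed field, the graph of $\pi$ has an existential definition independent of $p$. Since $\pi$ is a total function, its graph also has a universal definition. By Lemma \ref{poly} with $b=1$, every function $\F_p\to\F_p$ has the form
$$F_{f,s}(c)=\pi\Big(\frac f{1-cs}\Big)\qquad(f\in K_p,\ s\in\m).$$

After adding Skolem functions, we may assume that $\chi$ is universal. Introduce a parameter $\lambda\in\F_p$, a pair $(f,s)$ for the universe, and a pair for each symbol. Let the universe $S\subseteq\F_p$ be the zero set of the first $F_{f,s}$. Interpret a function symbol by $F_{f,s}(\sum\lambda^ix_i)$, and a relation symbol by the vanishing of such an expression.

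Let $\chi^*$ say that there are parameters for which $S$ contains $0$, is closed under the functions, and satisfies $\chi$. Using the two definitions of $\pi$, we can write this as an $\exists\forall$ sentence. If it holds in some $K_p$, then $\chi$ has a finite model. Conversely, a model with $m$ elements can be represented in this way for all large $p$, with $S=\{0,\ldots,m-1\}$ and $\lambda=m$.

The last assertion follows by considering $\neg\chi^*$, since the sentences with no finite model are not recursively enumerable \cite{BGG}.
\end{proof}

\end{document}
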